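\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mmod}[1]{{\,\,\mathrm{mod}\,\,#1}}
\def\alp{{\alpha}}
\def\gam{{\gamma}}
\def\del{{\delta}}
\def\lam{{\lambda}}
\def\sig{{\sigma}}
\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}
\def\bN{\mathbb N}
\def\bZ{\mathbb Z}
\def\cC{\mathcal C}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cS{\mathcal S}

\begin{document}
\title{Prime hypotenuses and inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chow and Pomerance proved that the legs of integer right triangles with prime hypotenuse have density zero, saving a power of the logarithm whose exponent is the Erd\H{o}s--Ford--Tenenbaum constant. We give a short proof of their bound from truncated inclusion--exclusion and Mertens's estimates. It needs no sieve theorem, no information about smooth numbers, and no Hardy--Ramanujan inequality. The same method also simplifies the proof of their lower bound.
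\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

An integer right triangle with prime hypotenuse has sides $b^2-a^2$, $2ab$ and $a^2+b^2$, for some positive integers $a<b$. The number of integers up to $2N$ that occur as the even leg of such a triangle is therefore
\[
\cC(N) = \#\{ 1<n\le N : n=ab \text{ for some } a,b\in\bN \text{ with } a^2+b^2\in\cP \},
\]
where $\cP$ is the set of primes. The main theorem of Chow and Pomerance \cite[Theorem 1.1]{CP} bounds this in terms of the Erd\H{o}s--Ford--Tenenbaum constant
\[
\eta = 1-\frac{1+\log\log 2}{\log 2} = 0.086\ldots.
\]
Our purpose is to give a simpler proof. The exponent of $\log\log N$, which is left as $O(1)$ in \cite{CP}, comes out explicitly.

\begin{thm} \label{UpperBound}
For large $N$,
\[
\cC(N) \ll \frac{N}{(\log N)^\eta}(\log\log N)^2.
\]
\end{thm}

The proof covers the odd legs too. All that it uses about the distribution of primes is Mertens's pair of estimates \cite{Mer}, valid for $x\ge2$:
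\begin{equation} \label{Mertens}
\sum_{p\le x}\frac1p = \log\log x+O(1), \qquad
\sum_{\substack{p\le x\\ p\equiv1\mmod4}}\frac2p = \log\log x+O(1).
\end{equation}

For completeness, we also apply the method to the companion result \cite[Theorem 1.2]{CP}. Here, like Chow and Pomerance, we need a theorem of Harman and Lewis \cite{HL} to supply Gaussian primes.

\begin{thm} \label{LowerBound}
As $N\to\infty$,
\[
\cC(N)\ge \frac{N}{(\log N)^{\log4-1+o(1)}}.
\]
\end{thm}

The crux of Theorem \ref{UpperBound} is to count pairs $(a,b)$ for which $a^2+b^2$ is prime and $ab$ has few prime factors. In \cite{CP} the two conditions are separated. Smooth values of $ab$ are removed by a theorem of de Bruijn, a large prime is extracted from $ab$, Brun's sieve is applied to that prime variable, and the cofactors are summed according to their number of prime factors. We treat the two conditions as one. For $0<t<1$, giving $b$ a factor $t$ for each of its prime divisors amounts to sifting out a fraction $1-t$ of the class $0$ modulo each prime. Inclusion--exclusion works just as well for fractions of classes as for whole ones, so we can fix the smaller variable $a$ and sift $b$ itself. The remaining sums are bounded by Euler products.

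The tools have a long history. Dividing the integers according to whether they have more than $(\log\log N)/\log2$ prime factors is the first step of \cite{CP}, and goes back to Erd\H{o}s's work on the multiplication table \cite{Erd}. Detecting such a condition by exponential weights is a standard device, see \cite{HT}. Lemma \ref{sieve} below is Brun's pure sieve with weights in $[0,1]$; that Brun's inequalities extend to multiplicative weights was observed by Alladi \cite{All}, see also \cite{AG}. Much more general estimates for multiplicative functions and prime factors on sifted sets are due to Pollack \cite{Pol}, Ford \cite{For} and Fan \cite{Fan}. In particular, \cite[Theorem 1.1]{Pol} contains a sharper form of our estimate \eqref{Sa}. We use none of these results: the point of this note is that the most elementary sieve argument is enough.

Throughout, $p$ is a prime, $\omega(n)$ counts the distinct primes dividing $n$, and sums run over positive integers unless otherwise indicated. We take $N$ to be sufficiently large and abbreviate
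\[
\lam=\log\log N.
\]
Implied constants are absolute.

\section{An upper bound}
\label{UpperSection}

This section contains the whole proof of Theorem \ref{UpperBound}. Put
\[
\alp=\frac1{\log2},\qquad t=\frac\alp2,\qquad L=\alp\lam,
\]
so that $t<1<\alp$ and $2^L=\log N$. For every $n$, at least one of $\alp^{\omega(n)-L}$ and $t^{\omega(n)-L}$ is $\ge1$. If $n=ab$ with $a^2+b^2$ prime, then $a$ and $b$ are coprime, so $\omega(n)=\omega(a)+\omega(b)$. Taking $a$ to be the smaller factor, we obtain
\begin{equation} \label{split}
\cC(N)\le \alp^{-L}U+t^{-L}V=\alp^{-L}(U+V\log N),
\end{equation}
where
\[
U=\sum_{n\le N}\alp^{\omega(n)},\qquad
V=\sum_{a\le\sqrt N}t^{\omega(a)}S(a),\qquad
S(a)=\sum_{\substack{b\le N/a\\ a^2+b^2\in\cP}}t^{\omega(b)}.
\]
Since $\alp^{\omega(n)}$ is the sum of $(\alp-1)^{\omega(d)}$ over the squarefree divisors $d$ of $n$,
\begin{equation} \label{Ubound}
U\le N\prod_{p\le N}\Bigl(1+\frac{\alp-1}p\Bigr)\ll N(\log N)^{\alp-1}.
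\end{equation}
For $S(a)$ we use the following lemma.

\begin{lemma} \label{sieve}
Let $X,z\ge1$. For each $p\le z$, let $f_p:\bZ\to[0,1]$ have period $p$ and mean value $\del_p$, and put $\sig=\sum_{p\le z}\del_p$. If $k\ge4\sig$ is an even positive integer, then
\[
\sum_{b\le X}\prod_{p\le z}(1-f_p(b))\le 2Xe^{-\sig}+z^{2k}.
\]
\end{lemma}

\begin{proof}
Let $E_j$ be the $j$th elementary symmetric polynomial in the variables $x=(x_p)_{p\le z}$, and let $B=1-E_1+E_2-\cdots+E_k$. Truncations of inclusion--exclusion are alternately upper and lower bounds. For independent events with probabilities $x_p\in[0,1]$, this says that
\begin{equation} \label{Bonf}
\prod_{p\le z}(1-x_p)\le B(x)\le\prod_{p\le z}(1-x_p)+E_k(x).
\end{equation}
The monomials of $B$ are $\pm\prod_{p\mid d}x_p$, for certain distinct squarefree $d\le z^k$. The function $\prod_{p\mid d}f_p$ has period $d$, and by the Chinese remainder theorem its mean is $\prod_{p\mid d}\del_p$. Its sum over $b\le X$ is therefore within $d$ of $X\prod_{p\mid d}\del_p$. Using first the left and then the right half of \eqref{Bonf}, with $\del=(\del_p)_{p\le z}$, we get
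\[
\sum_{b\le X}\prod_{p\le z}(1-f_p(b))\le XB(\del)+z^{2k}
\le X\Bigl(e^{-\sig}+\frac{\sig^k}{k!}\Bigr)+z^{2k}.
\]
Finally, $\sig^k/k!\le(e\sig/k)^k\le(e/4)^k\le e^{-k/4}\le e^{-\sig}$.
\end{proof}

We take $k=2\lceil10\lam\rceil$ and $z=N^{1/(10k)}$. Then, by \eqref{Mertens},
\begin{equation} \label{params}
z^{2k}=N^{1/5},\qquad \log z\asymp\frac{\log N}\lam,\qquad
\sum_{p\le z}\frac1p\le\lam\le\frac k{20}.
\end{equation}
Fix $a\le\sqrt N$, and define
\begin{equation} \label{fdef}
f_p(b)=\begin{cases}
1-t,&\text{if } p\mid b,\\
1,&\text{if } p\nmid b \text{ and } p\mid a^2+b^2,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
If $b>z$ and $a^2+b^2$ is prime, then the middle case does not arise for any $p\le z$, and so $t^{\omega(b)}\le\prod_{p\le z}(1-f_p(b))$. The middle case occupies at most two classes modulo $p$, and exactly two when $p\equiv1\mmod4$ and $p\nmid a$. Hence, by \eqref{Mertens} and \eqref{params},
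\[
(2-t)\log\log z-\sum_{p\mid a}\frac2p-O(1)\le\sig\le3\lam\le\frac k4.
\]
As $N/a\ge\sqrt N$, the lemma gives
\begin{equation} \label{Sa}
S(a)\le z+\frac{2N}ae^{-\sig}+N^{1/5}\ll\frac Na(\log z)^{t-2}\prod_{p\mid a}e^{2/p}.
\end{equation}
We sum over $a$, noting that $e^{2/p}/(p-1)=1/p+O(1/p^2)$, to find that
\begin{equation} \label{Vbound}
V\ll N(\log z)^{t-2}\prod_{p\le N}\Bigl(1+\frac{te^{2/p}}{p-1}\Bigr)
\ll N(\log z)^{t-2}(\log N)^t.
\end{equation}
Thus $V\log N\ll N(\log N)^{\alp-1}\lam^2$. With \eqref{split} and \eqref{Ubound}, this yields
\[
\cC(N)\ll\alp^{-L}N(\log N)^{\alp-1}\lam^2=N(\log N)^{\alp-1-\alp\log\alp}\lam^2.
\]
The exponent of $\log N$ is $\alp(1+\log\log2)-1=-\eta$, and Theorem \ref{UpperBound} is proved.

An odd leg $y^2-x^2$ is the product of $a=y-x$ and $b=y+x$, where now $a^2+b^2$ is twice an odd prime. Again $a$ and $b$ are coprime. Taking $f_2=0$, which changes $\sig$ by $O(1)$, the same proof gives the same bound for the odd legs.

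\section{A lower bound}
\label{LowerSection}

We now prove Theorem \ref{LowerBound}. The second moment strategy, the choice of sectors and the parametrisation of $ab=cd$ are those of \cite[\S3]{CP}. The difference is again that no large prime has to be extracted.

Keep $k$ and $z$ as above, and let $\nu(n)$ be the number of primes $p\le z$ dividing $n$. We begin with a variant of \eqref{Sa}.

\begin{lemma} \label{quadratics}
Let $r\in\{1,2\}$, $0<s\le1$ and $X\ge N^{1/4}$. For $i\le r$, let $F_i(m)=A_i^2+B_i^2m^2$ with positive integers $A_i,B_i\le N$. If $r=2$, suppose that $A_1B_2\ne A_2B_1$. Then
\[
\sum_{\substack{m\le X\\ F_i(m)\in\cP\ (i\le r)}}s^{\nu(m)}\ll X(\log N)^{s-1-r}\lam^{O(1)}.
\]
\end{lemma}

\begin{proof}
The sum is empty unless $\gcd(A_i,B_i)=1$ for each $i$, so we assume this. Then $F=\prod_iF_i$ has at most four roots modulo any prime. Let $D=A_1B_1$ if $r=1$, and $D=A_1B_1A_2B_2|A_1^2B_2^2-A_2^2B_1^2|$ if $r=2$. When $p\equiv1\mmod4$ and $p\nmid D$, there are exactly $2r$ roots, all nonzero. As $1\le D\le N^8$, considering the primes below and above $\log N$ separately shows that $\sum_{p\mid D}1/p\le\log\lam+O(1)$.

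Define $f_p(m)$ as in \eqref{fdef}, with $s$, $m$, $F(m)$ in place of $t$, $b$, $a^2+b^2$. Then
\[
(1-s+r)\lam-O(\log\lam)\le\sig\le5\lam\le k/4.
\]
Each term of our sum with $m>z$ equals $\prod_{p\le z}(1-f_p(m))$. By Lemma \ref{sieve}, the sum is at most $z+2Xe^{-\sig}+N^{1/5}$, which suffices.
\end{proof}

Fix $0<\eps<1$, let $N$ be large in terms of $\eps$, and put $T=2(1+\eps)\lam$. Let $\cL_0$ be the set of $(a,b)\in\bN^2$ with $1<ab\le N$ and $a^2+b^2\in\cP$, and let
\[
\cL=\{(a,b)\in\cL_0:\nu(ab)\le T\}.
\]
To see that $\cL$ is large, we use the following special case of \cite[Theorem 2]{HL}.

\begin{thm}[Harman--Lewis] \label{HLthm}
If $X$ is large and $X^{-0.381}\le\gam\le1/4$, then there are $\gg\gam X/\log X$ pairs $(a,b)\in\bN^2$ such that $a^2+b^2$ is a prime not exceeding $X$ and $\gam\le\arctan(b/a)<2\gam$.
\end{thm}

\begin{lemma} \label{first}
The set $\cL$ has $\gg N$ elements.
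\end{lemma}

\begin{proof}
For each integer $i$ with $2\le i\le\frac1{10}\log N$, take $\gam=2^{-i}$ and $X=2^{i-1}N$ in Theorem \ref{HLthm}. This produces $\gg N/\log N$ pairs, each satisfying
\[
1<ab\le(a^2+b^2)\arctan(b/a)\le2\gam X=N.
\]
The sectors are disjoint, so $\#\cL_0\gg N$.

It remains to show that $\#(\cL_0\setminus\cL)=o(N)$, and by symmetry we need only consider pairs with $a\le\sqrt N$. Let $j=\lfloor\eps\lam\rfloor$. If $\nu(ab)>T$, then there are at least $((2+\eps)\lam)^j$ ordered $j$-tuples of distinct primes $p_1,\ldots,p_j\le z$ dividing $ab$. For each tuple, one of the $2^j$ factorisations $p_1\cdots p_j=d_1d_2$ has $d_1\mid a$ and $d_2\mid b$. Given $d_1$ and $d_2$, we apply Lemma \ref{quadratics} with $r=s=1$, $F_1(m)=a^2+d_2^2m^2$ and $X=N/(ad_2)$; this is permissible as $d_2\le z^k=N^{1/10}$. The number of pairs in $\cL_0$ with $a\le\sqrt N$, $d_1\mid a$ and $d_2\mid b$ is thus
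\[
\ll\sum_{\substack{a\le\sqrt N\\ d_1\mid a}}\frac{N\lam^{O(1)}}{ad_2\log N}
\ll\frac{N\lam^{O(1)}}{p_1\cdots p_j}.
\]
Summing over the factorisations and the tuples, and recalling \eqref{params}, we obtain
\[
\#(\cL_0\setminus\cL)\ll N\lam^{O(1)}\Bigl(\frac{2\lam}{(2+\eps)\lam}\Bigr)^j=o(N). \qedhere
\]
\end{proof}

Let $\cS$ count the solutions of $ab=cd$ with $(a,b),(c,d)\in\cL$ and $\{a,b\}\ne\{c,d\}$.

\begin{lemma} \label{second}
We have $\cS\ll2^TN\lam^{O(1)}/\log N$.
\end{lemma}

\begin{proof}
Since $\gcd(a,b)=\gcd(c,d)=1$, a solution can be written uniquely as
\[
a=gu,\qquad b=vw,\qquad c=gv,\qquad d=uw,
\]
with $g,u,v,w$ pairwise coprime. At the cost of a factor $4$, we may interchange $a$ with $b$, or $c$ with $d$, or both, so that $w$ is the largest of the four. Then $guv\le N^{3/4}$. Also $u\ne v$, since $a\ne c$, and
\[
1\le2^{T-\nu(g)-\nu(u)-\nu(v)-\nu(w)}.
\]
Both $(gu)^2+v^2w^2$ and $(gv)^2+u^2w^2$ are prime, so we may sum over $w\le N/(guv)$ by Lemma \ref{quadratics}, with $r=2$ and $s=1/2$. This gives
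\[
\cS\ll\frac{2^TN\lam^{O(1)}}{(\log N)^{5/2}}\Bigl(\sum_{n\le N}\frac{2^{-\nu(n)}}n\Bigr)^3.
\]
The last sum is at most its Euler product over $p\le N$, which is $\ll(\log N)(\log z)^{-1/2}\ll(\lam\log N)^{1/2}$.
\end{proof}

The Cauchy--Schwarz inequality gives $(\#\cL)^2\le\cC(N)(2\#\cL+\cS)$. Since $2^T=(\log N)^{(1+\eps)\log4}$, Lemmas \ref{first} and \ref{second} now show that
\[
\frac1{\cC(N)}\le\frac2{\#\cL}+\frac{\cS}{(\#\cL)^2}
\ll\frac{(\log N)^{(1+\eps)\log4-1}\lam^{O(1)}}N.
\]
As $\eps$ may be arbitrarily small, Theorem \ref{LowerBound} follows.

\section{A final comment}

The factor $(\log\log N)^2$ in Theorem \ref{UpperBound} comes only from the size of $z$, and it disappears if one is willing to quote the usual form of Brun's sieve \cite[Theorem 2.2]{HR}. This implies that if $2\le z\le X$, and $\kappa_p\le3$ classes are removed modulo each $p\le z$, then at most $CX\prod_{p\le z}(1-\kappa_p/p)$ integers in $[1,X]$ remain, where $C$ is absolute.

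Indeed, replace $1-t$ in \eqref{fdef} by a variable $y_p$. When every $y_p$ is $0$ or $1$, the quoted bound reads
\[
\sum_{b\le X}\prod_{p\le z}(1-f_p(b))\le CX\prod_{p\le z}(1-\del_p).
\]
Both sides are affine in each $y_p$, so the inequality persists for all $y_p\in[0,1]$, and in particular for $y_p=1-t$. Using it in place of Lemma \ref{sieve}, we obtain the estimates for $S(a)$ and $V$ in \eqref{Sa} and \eqref{Vbound} with $z=N^{1/5}$. Then \eqref{split} and \eqref{Ubound} give
\[
\cC(N)\ll\frac N{(\log N)^\eta}.
\]

\end{document}
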